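\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\sprod}[2]{\langle #1, #2\rangle}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{maintheorem}{Theorem}
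\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Heat kernel asymptotics on affine buildings]
{A short proof of the heat kernel asymptotics on affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Trojan's uniform asymptotic formula for finite range isotropic random walks on affine
buildings. All cancellations along the walls of the Weyl chamber come from one application of the maximum principle.
The range of validity and the error term are slightly improved.
\end{abstract}

\maketitle

\section{Introduction}
The large time behavior of a heat kernel reflects the geometry of the underlying space, and when the space has enough
symmetry this behavior can be read off from a Fourier integral. For Riemannian symmetric spaces of non-compact type,
sharp estimates are due to Anker and Ji \cite{AJ} and to Anker and Ostellari \cite{AO}. The results of \cite{AJ} enter
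the construction of the Martin compactification by Guivarc'h, Ji and Taylor \cite{GJT}, who asked for their analogues
on Bruhat--Tits buildings. There the heat kernel is the $n$-step transition density $p(n;x,y)$ of an isotropic random
walk.

For fixed $x$ and $y$, the asymptotics of $p(n;x,y)$ were found by Sawyer \cite{Saw} on trees, by several authors in
type $\tilde A_r$ (see \cite{CW}), and by Parkinson \cite{Par3} in general. It is harder to let the distance from $x$
to $y$ grow with $n$. Lalley \cite{Lal} did so on trees. Anker, Schapira and Trojan \cite{AST} proved two-sided bounds
for a distinguished walk in type $\tilde A_r$, using identities special to that walk. Finally, Trojan \cite{Tr}
obtained a uniform asymptotic formula for every irreducible aperiodic isotropic walk of finite range on any affine
building. His theorem yields the asymptotics of Green functions \cite{Tr}, and it underlies the later work on Martin
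compactifications \cite{RT} and on caloric functions \cite{PT}. As far as we know, the long argument in \cite{Tr} is
its only proof. The purpose of this paper is to give a short one.

We first state the case of the theorem that requires the least notation. Let $\Phi$ be the root system of the
building. It spans a Euclidean space $\fa$ of dimension $r$, and $\Phi^{++}$ is its set of indivisible positive roots.
We write $V_\omega(O)$ for the sphere of radius $\omega$ about a good vertex $O$, and $P_\omega$ for the Macdonald
spherical function. The spherical transform of the walk is written as $\varrho\kappa$, where $\varrho$ is a constant
and $\kappa(0)=1$. Let $\phi$ be the Legendre transform of $\log\kappa$. We consider it on $\calM$, the interior of the
convex hull of the exponents of $\kappa$.

\begin{maintheorem}[Trojan]\label{thm:A}
There is $C_0>0$ with the following property. If $\omega_n$ are dominant co-weights such that $\delta_n=\omega_n/n$
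tends to zero, and $y_n\in V_{\omega_n}(O)$, then
\[
p(n;O,y_n)=n^{-\frac r2-|\Phi^{++}|}P_{\omega_n}(0)\,\varrho^n e^{-n\phi(\delta_n)}
\Big(C_0+\calO\big(|\delta_n|+n^{-1}\big)\Big).
\]
\end{maintheorem}

The full statement is Theorem \ref{thm:main}. It allows $\delta_n$ to approach any face of the Weyl chamber and, at
the same time, the boundary of $\calM$. Its hypotheses are slightly weaker than those in \cite{Tr}, and in the error
term the power of $\dist(\delta_n,\partial\calM)^{-1}$ is halved; see Remark \ref{rem:compare}.

Here is the idea of the proof. Up to explicit factors, the heat kernel is the integral of
$\kappa(z)^ne^{-\sprod z\omega}\bfc(z)^{-1}$ along a contour through the saddle point. The difficulty is that near a
face of the chamber $1/\bfc$ contains a product $\bpi_\Psi$ of small linear factors, so the usual error term can exceed
the main term. In \cite{Tr} the integral is expanded into a power series about the face. The cancellations in each
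coefficient are located with the help of Fa\`a di Bruno's formula, auxiliary root subsystems and a variant of the
marriage lemma, and the leading coefficients are identified by a second limit theorem.

We use none of these steps. Suppose first that the amplitude is anti-invariant under the Weyl group of the face, and let
the saddle point be \emph{complex}. The error in the ordinary saddle point approximation is then a holomorphic
anti-invariant function of the saddle point. Hence it is divisible by $\bpi_\Psi$, and by the maximum principle the
quotient obeys the same bound as the error itself. The true amplitude $1/\bfc$ is not anti-invariant, but it is an
anti-invariant function times a finite sum of exponentials, and these only translate $\omega$. Summing over the
translates produces the spherical function in the main term.

Several ingredients are borrowed. The shift to the saddle point and the localization follow \cite{AST,Tr}. Lemma
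\ref{lem:eta} is \cite[Theorem 2]{Tr}, reproved by a shorter form of the same compactness argument. Dividing by a
polynomial by means of the maximum principle is a classical device, familiar from the Malgrange--Ehrenpreis theorem
\cite{Mal}; for another approach to quotients by root products, through divided differences, see \cite{LZ}. Finite
combinations of translated local limit theorems are standard in the study of tensor powers \cite{Bia,TZ}. Lemma
\ref{lem:inv}, which replaces the Plancherel theorem, is a spherical form of Opdam's trace formula \cite{Opd}. The first
half of the lower bound in Lemma \ref{lem:G} is Anker's argument \cite{Ank}, as used in \cite{AST}. We prove all these
lemmas. Apart from standard facts on root systems and buildings, we quote only the description of the algebra of
averaging operators in Section \ref{sec:spherical}, and Higman's inequality in the appendix.

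\subsection{Organization of the paper}
Section \ref{sec:prelim} contains the analysis, which culminates in Theorem \ref{thm:key}. Section
\ref{sec:buildings} collects what we need about spherical functions. The main theorem is the subject of Section
\ref{sec:asymp}. For some buildings of type $\mathrm{BC}_r$ the contour crosses poles, and these are treated in
Appendix \ref{app}.

The letters $C$ and $c$ denote positive constants, not necessarily the same at each occurrence. They, and the constants
implied by $\calO$, depend only on the building, the walk, and the numbers $\eta$ and $\xi$ introduced below. Numbered
references to \cite{Tr} are to its arXiv version.

\section{Analytic preliminaries}\label{sec:prelim}
No building appears in this section. We first record how the saddle point and the Hessian of a sum of exponentials
depend on the parameters. We then recall some properties of anti-invariant functions, and use them to prove the key
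estimate.

\subsection{Sums of exponentials and their saddle points}\label{sec:exp}
Let $\fa$ be a Euclidean space of dimension $r$ with a fixed Lebesgue measure. The inner product is extended bilinearly
to $\fa_\CC$, while $|z|$ is the Hermitian norm. We write $e^\lambda$ for the function
$z\mapsto e^{\sprod z\lambda}$. Let $\calV\subset\fa$ be a finite set whose convex hull has non-empty interior $\calM$,
and let
\[
\kappa=\sum_{v\in\calV}c_ve^v,\qquad c_v>0,\qquad \sum_{v\in\calV}c_v=1.
\]
Put $m_v=c_ve^v/\kappa$, and $\sigma(x)=\min_v m_v(x)$ for $x\in\fa$. The gradient of $\log\kappa$ is
$\sum_v m_v\,v$, and its Hessian is
\[
B_z(u,u)=\frac12\sum_{v,v'\in\calV}m_v(z)m_{v'}(z)\sprod{u}{v-v'}^2 .
\]
We have $\kappa(x+\zeta)/\kappa(x)=\sum_v m_v(x)e^{\sprod\zeta v}=1+\calO(|\zeta|)$ for small $\zeta\in\fa_\CC$,
uniformly in $x\in\fa$. Hence there is $\epsilon>0$ such that $\log\kappa$ is holomorphic for $|\Im z|<4\epsilon$, and
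\begin{equation}\label{eq:stable}
m_v(x+\zeta)=m_v(x)\big(1+\calO(|\zeta|)\big),\qquad
B_{x+\zeta}(u,u)=B_x(u,u)\big(1+\calO(|\zeta|)\big)
\end{equation}
for $x,u\in\fa$ and $|\zeta|<4\epsilon$, both $\calO$-terms having modulus at most $\frac12$. Any smaller $\epsilon$
works as well. For each $x\in\fa$ some $v'$ has $m_{v'}(x)\geq|\calV|^{-1}$, and the vectors $v-v'$ span $\fa$, so
\begin{equation}\label{eq:hess}
c\,\sigma(x)|u|^2\leq B_x(u,u)\leq C|u|^2,\qquad x,u\in\fa .
\end{equation}

For $\delta\in\calM$ let $d(\delta)=\dist(\delta,\partial\calM)$. Since $\max_v\sprod x{v-\delta}\geq d(\delta)|x|$,
the strictly concave function $x\mapsto\sprod x\delta-\log\kappa(x)$ tends to $-\infty$ at infinity. Its maximum
$\phi(\delta)$ is therefore attained at a single point $s(\delta)$, the solution of $\nabla\log\kappa(s)=\delta$. By
the inverse function theorem the derivative of $s$ is $B_s^{-1}$, and $\nabla\phi=s$.

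\begin{lemma}\label{lem:eta}
There is $\eta\geq1$ such that $\sigma(s(\delta))\geq c\,d(\delta)^\eta$ for all $\delta\in\calM$.
\end{lemma}
\begin{proof}
Given a unit vector $u_0$, let $F$ be the face of $\cl\calM$ on which $\sprod{u_0}{\cdot}$ is maximal. There is
$\gamma>0$ such that $\sprod uv\leq\max_{v'}\sprod u{v'}-\gamma$ for all $v\in\calV\setminus F$ and all $u$ near $u_0$.
By compactness of the sphere, a single $\gamma$ serves for all unit vectors $u$, with $F$ depending on $u$. Thus for
$s=s(\delta)$ there is a proper face $F$ with $m_v(s)\leq Ce^{-\gamma|s|}$ for all $v\notin F$. As
$\delta=\sum_v m_v(s)v$, we get $d(\delta)\leq\dist(\delta,F)\leq Ce^{-\gamma|s|}$. On the other hand
$\sigma(s)\geq ce^{-|s|\diam\calV}$, so we may take $\eta=\gamma^{-1}\diam\calV$.
\end{proof}

From now on $\eta\geq1$ is \emph{any} exponent for which Lemma \ref{lem:eta} holds. By \eqref{eq:hess} we have
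$\|B_{s(\delta)}^{-1}\|\leq Cd(\delta)^{-\eta}$, and hence
\begin{equation}\label{eq:lip}
|s(\delta')-s(\delta)|\leq C|\delta'-\delta|\,d(\delta)^{-\eta}\qquad\text{if }|\delta'-\delta|\leq\tfrac12d(\delta).
\end{equation}

\subsection{Anti-invariant functions}
Let $\Psi$ be a root system, possibly empty, spanning a subspace $\fa_\Psi\subseteq\fa$. Let $W_\Psi$ be its Weyl
group, $r_\alpha$ the reflection in $\alpha^\perp$, and $\Psi^{++}$ the set of indivisible positive roots. With
$\alpha^\vee=2\alpha/|\alpha|^2$, set
\[
\bpi_\Psi(z)=\prod_{\alpha\in\Psi^{++}}\sprod z{\alpha^\vee},\qquad k_\Psi=\EE\big[\bpi_\Psi(Y)^2\big],
\]
where $Y$ is a standard Gaussian vector in $\fa$. A function $g$ is \emph{anti-invariant} if $g(wz)=\det(w)g(z)$ for
$w\in W_\Psi$; the basic example is $\bpi_\Psi$. A holomorphic anti-invariant function vanishes on every hyperplane
$\alpha^\perp$, so its quotient by $\bpi_\Psi$ is holomorphic. In particular, an anti-invariant polynomial of degree
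less than $|\Psi^{++}|$ is zero.

\begin{lemma}\label{lem:anti}
Let $\lambda\in\fa$. For every $W_\Psi$-invariant signed measure $m$ on $\fa$ with finite moments,
\begin{equation}\label{eq:mean}
\int_\fa\bpi_\Psi(\lambda+y)\,m(\mathrm{d}y)=m(\fa)\,\bpi_\Psi(\lambda).
\end{equation}
Moreover, the function $L(z,\lambda)=|W_\Psi|^{-1}\sum_{w\in W_\Psi}\det(w)e^{\sprod{wz}\lambda}$ satisfies
\begin{equation}\label{eq:limit}
\lim_{z\to0}\frac{L(z,\lambda)}{\bpi_\Psi(z)}=\frac{\bpi_\Psi(\lambda)}{k_\Psi}.
\end{equation}
\end{lemma}
\begin{proof}
The two sides of \eqref{eq:mean} differ by an anti-invariant polynomial of degree less than $|\Psi^{++}|$. Next, the
part of $L$ of degree $k$ in $z$ has degree $k$ in $\lambda$, and it is anti-invariant in each variable. So it vanishes
for $k<|\Psi^{++}|$, and equals $K\bpi_\Psi(z)\bpi_\Psi(\lambda)$ with a constant $K$ for $k=|\Psi^{++}|$. The limit
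is then $K\bpi_\Psi(\lambda)$. By \eqref{eq:mean},
\[
\EE\big[\bpi_\Psi(Y)L(Y,\lambda)\big]=\EE\big[\bpi_\Psi(Y)e^{\sprod Y\lambda}\big]
=e^{|\lambda|^2/2}\,\EE\big[\bpi_\Psi(\lambda+Y)\big]=e^{|\lambda|^2/2}\bpi_\Psi(\lambda),
\]
and the terms of lowest degree give $Kk_\Psi=1$.
\end{proof}

\subsection{The saddle point method near a wall}
Assume now that $\kappa$ is $W_\Psi$-invariant, and put $\beta_\alpha(y)=B_y(\alpha,\alpha)/|\alpha|^2$ for
$\alpha\in\Psi$. The function $\sprod{\nabla\log\kappa}{\alpha^\vee}$ changes sign under $r_\alpha$. Hence for
$x\in\fa$ the mean value theorem gives
\begin{equation}\label{eq:mvt}
\sprod{\nabla\log\kappa(x)}{\alpha^\vee}=\beta_\alpha(y)\sprod x{\alpha^\vee}
\qquad\text{for some }y\in[x,r_\alpha x].
\end{equation}
The phase of our integral is
\begin{equation}\label{eq:phase}
\begin{aligned}
\varphi(z,\theta)&=\log\kappa(z+i\theta)-\log\kappa(z)-i\sprod\theta{\nabla\log\kappa(z)}\\
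&=-\int_0^1(1-y)B_{z+iy\theta}(\theta,\theta)\ud y .
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:key}
Let $t\in\fa$ be orthogonal to $\fa_\Psi$. Let $f$ be holomorphic and $W_\Psi$-invariant on the ball
$|z-t|<4\epsilon$ in $\fa_\CC$, with $|f|\leq1$. Put
\[
F_n(z)=\int_{|\theta|\leq\epsilon}e^{n\varphi(z,\theta)}(\bpi_\Psi f)(z+i\theta)\ud\theta,\qquad
I_\Psi(t)=\int_\fa e^{-\frac12B_t(u,u)}\bpi_\Psi(u)^2\ud u .
\]
There is $\epsilon'>0$ such that for all $n\geq1$ and all $x\in\fa$ with $|x-t|\leq\epsilon'$,
\[
F_n(x)=n^{-\frac r2}I_\Psi(t)\,\frac{\bpi_\Psi(\nabla\log\kappa(x))}{k_\Psi}
\bigg(f(t)+\calO\Big(|x-t|+\frac1{n\sigma(t)}\Big)\bigg).
\]
Neither $\epsilon'$ nor the implied constant depends on $t$ or $f$.
\end{theorem}
\begin{proof}
Let $g=\bpi_\Psi f$. Since $\bpi_\Psi(z)=\bpi_\Psi(z-t)$, we have $|g|\leq C$. For complex $z$ with
$|z-t|<2\epsilon$ put
\[
Z(z)=\int_\fa e^{-\frac n2B_z(\theta,\theta)}\ud\theta,\qquad R(z)=F_n(z)-g(z)Z(z).
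\]

We first estimate $R$ without regard to the walls. Fix $z$ and $0<|\theta|\leq\epsilon$, and consider
\[
h(\tau)=g(z+i\tau\theta)\exp\bigg\{-n\int_0^1(1-y)B_{z+iy\tau\theta}(\theta,\theta)\ud y\bigg\}.
\]
On the disc $|\tau|\leq2\epsilon/|\theta|$ this function is holomorphic and, by \eqref{eq:stable}, bounded by
$Ce^{-\frac n4B_t(\theta,\theta)}$. Since $h(\tau)+h(-\tau)-2h(0)$ vanishes to second order at $0$, the Schwarz lemma
gives
\[
|h(1)+h(-1)-2h(0)|\leq C|\theta|^2e^{-\frac n4B_t(\theta,\theta)} .
\]
By \eqref{eq:phase}, $h(\pm1)$ is the integrand of $F_n(z)$ at $\pm\theta$, while $h(0)$ is the integrand of
$g(z)Z(z)$. For $|\theta|>\epsilon$ the latter integrand is itself bounded by the right-hand side. Integrating, and
using \eqref{eq:hess}, we obtain
\begin{equation}\label{eq:R}
|R(z)|\leq C\int_\fa|\theta|^2e^{-\frac n4B_t(\theta,\theta)}\ud\theta\leq\frac{CZ(t)}{n\sigma(t)} .
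\end{equation}

Now we use the symmetry. We have $B_{wz}(w\theta,w\theta)=B_z(\theta,\theta)$ and
$\varphi(wz,w\theta)=\varphi(z,\theta)$ for $w\in W_\Psi$. Thus the holomorphic function $R$ is anti-invariant, and
$R/\bpi_\Psi$ is holomorphic. Fix $u\in\fa$ with $|u|=\epsilon$ and $\bpi_\Psi(u)\neq0$. Choose $\epsilon'<\epsilon$
so that $|\bpi_\Psi(\zeta+\tau u)|\geq\frac12|\bpi_\Psi(u)|$ whenever $|\zeta|\leq\epsilon'$ and $|\tau|=1$. For
$|x-t|\leq\epsilon'$, the maximum principle in the variable $\tau$ and \eqref{eq:R} give
\[
\Big|\frac R{\bpi_\Psi}(x)\Big|\leq\max_{|\tau|=1}\frac{|R(x+\tau u)|}{|\bpi_\Psi(x-t+\tau u)|}
\leq\frac{CZ(t)}{n\sigma(t)} .
\]
Also $f(x)=f(t)+\calO(|x-t|)$, and $Z(x)=Z(t)(1+\calO(|x-t|))$ by \eqref{eq:stable}. Therefore
\[
F_n(x)=\bpi_\Psi(x)Z(t)\bigg(f(t)+\calO\Big(|x-t|+\frac1{n\sigma(t)}\Big)\bigg).
\]

It remains to rewrite $\bpi_\Psi(x)Z(t)$. Let $\beta=\prod_{\alpha\in\Psi^{++}}\beta_\alpha(t)$. In \eqref{eq:mvt} we
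have $|y-t|\leq|x-t|$, so \eqref{eq:stable} yields
\[
\bpi_\Psi(x)=\beta^{-1}\bpi_\Psi(\nabla\log\kappa(x))\big(1+\calO(|x-t|)\big).
\]
The operator $B_t$ commutes with each $r_\alpha$, $\alpha\in\Psi$, whence $B_t\alpha=\beta_\alpha(t)\alpha$. The
substitution $u\mapsto B_t^{-1/2}u$ then shows that $I_\Psi(t)=k_\Psi\beta^{-1}n^{r/2}Z(t)$, which completes the proof.
\end{proof}

\section{Affine buildings}\label{sec:buildings}
In this section we fix notation and derive three properties of spherical functions from Macdonald's formula:
positivity, an inversion formula, and a lower bound at the origin. No group action is assumed. Our conventions on
buildings are those of \cite[Section 1]{Par2}.

\subsection{Root systems and parameters}
Let $\mathscr X$ be an irreducible regular affine building which is thick and locally finite, so that its parameters
satisfy $1<q_i<\infty$ for $0\leq i\leq r$. Let $\Phi\subset\fa$ be the associated root system. It is reduced unless
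$\Phi=\mathrm{BC}_r$, in which case $q_0\neq q_r$. We denote by $\alpha_j$, $j\in I_0=\{1,\dots,r\}$, the simple roots,
by $\Phi^+$ the positive roots, by $W_0$ the Weyl group and by $\fa_+$ the Weyl chamber. The basis $(\lambda_j)$ dual
to $(\alpha_j)$ generates the co-weight lattice $P$. We put $P^+=P\cap\cl\fa_+$ and $\rho=\sum_j\lambda_j$. Lebesgue
measure on $\fa$ is normalized so that
\[
U_0=\big\{\theta_1\alpha_1+\dots+\theta_r\alpha_r:|\theta_j|\leq\pi\big\}
\]
has volume $(2\pi)^r$.

Write $q_\alpha=q_j$ if $\alpha\in W_0\alpha_j$. For $w\in W_0$ let $q_w$ be the product of the $q_\alpha$ over those
$\alpha\in\Phi^{++}$ for which $w\alpha$ is negative. For $X\subseteq W_0$ let $X(q^{-1})=\sum_{w\in X}q_w^{-1}$. For
$\alpha\in\Phi^{++}$ we set
\[
(a_\alpha,b_\alpha)=
\begin{cases}
\big(\sqrt{q_\alpha},\sqrt{q_\alpha}\big)&\text{if }2\alpha\notin\Phi,\\
\big(\sqrt{q_rq_0},\sqrt{q_r/q_0}\big)&\text{if }2\alpha\in\Phi.
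\end{cases}
\]
In the notation of \cite{Par2,Tr}, $a_\alpha=\tau_{2\alpha}\tau_\alpha^{1/2}$ and $b_\alpha=\tau_\alpha^{1/2}$. We
always have $a_\alpha>1$ and $a_\alpha b_\alpha=q_\alpha$. In the \emph{standard case} all $b_\alpha>1$. Otherwise
$\Phi=\mathrm{BC}_r$ and $q_r<q_0$, which is the \emph{exceptional case}. Finally, let
\[
\bfb_\alpha=\big(1-a_\alpha^{-1}e^{-\alpha^\vee/2}\big)\big(1+b_\alpha^{-1}e^{-\alpha^\vee/2}\big),\qquad
\bfc_\alpha=\frac{\bfb_\alpha}{1-e^{-\alpha^\vee}},
\]
and
\[
\bfc=\prod_{\alpha\in\Phi^{++}}\bfc_\alpha,\qquad
\chi_0(\lambda)=\prod_{\alpha\in\Phi^{++}}a_\alpha^{2\sprod\lambda\alpha}.
\]

\subsection{Spherical harmonic analysis}\label{sec:spherical}
For a good vertex $x$ and $\lambda\in P^+$, let $V_\lambda(x)$ be the set of good vertices at vectorial distance
$\lambda$ from $x$. Let $A_\lambda$ be the operator of averaging over $V_\lambda(x)$. The Macdonald spherical function
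\cite{Mac} is
\[
P_\lambda=\frac{\chi_0(\lambda)^{-\frac12}}{W_0(q^{-1})}\,S(e^\lambda),\qquad\text{where}\qquad
S(g)(z)=\sum_{w\in W_0}\bfc(wz)g(wz).
\]
We quote two facts. First, the $A_\lambda$ form a basis of an algebra, and $A_\lambda\mapsto P_\lambda$ extends to an
isomorphism onto the algebra of $W_0$-invariant exponential polynomials with exponents in $P$
\cite[Theorem 6.16]{Par1}. Second, if $W_{0\lambda}$ is the stabilizer of $\lambda$, then
\begin{equation}\label{eq:N}
N_\lambda=|V_\lambda(x)|=\frac{W_0(q^{-1})}{W_{0\lambda}(q^{-1})}\,\chi_0(\lambda),
\end{equation}
see \cite[Proposition 1.5]{Par2}, where $\chi_0(\lambda)$ is called $q_{t_\lambda}$.

The coefficient $a_{\lambda,\nu;\mu}$ of $A_\mu$ in $A_\lambda A_\nu$ is the probability that a uniform step of length
$\lambda$, followed by one of length $\nu$, ends at distance $\mu$ from the start. Working in an apartment that contains
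the first step, we see that at least one of the $N_\nu$ second steps ends at distance $\lambda+\nu$. Thus
\begin{equation}\label{eq:prod}
P_\lambda P_\nu=\sum_{\mu\in P^+}a_{\lambda,\nu;\mu}P_\mu,\qquad a_{\lambda,\nu;\mu}\geq0,\qquad
a_{\lambda,\nu;\lambda+\nu}\geq N_\nu^{-1}.
\end{equation}

\begin{lemma}\label{lem:pos}
The exponential polynomial $P_\nu$ has non-negative coefficients, and that of $e^\nu$ is positive.
\end{lemma}
\begin{proof}
Write $P_\nu=\sum_v\gamma_ve^v$. By invariance, $P_\nu S(e^\lambda)=S(P_\nu e^\lambda)=\sum_v\gamma_vS(e^{\lambda+v})$.
Choose $\lambda\in P^+$ so that every $\lambda+v$ is dominant, and compare with \eqref{eq:prod}.
\end{proof}

Let $\mathfrak b$ be the set of $u\in\fa$ such that $e^{-\sprod u{\alpha^\vee}/2}<\min\{a_\alpha,b_\alpha\}$ for all
$\alpha\in\Phi^{++}$. In the standard case $\mathfrak b$ contains $\cl\fa_+$, and $1/\bfc$ is bounded on
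$\cl\fa_++i\fa$.

\begin{lemma}\label{lem:inv}
For $\lambda,\omega\in P^+$ and $u\in\mathfrak b$,
\[
\frac1{(2\pi)^r}\int_{U_0}\frac{P_\lambda e^{-\omega}}{\bfc}(u+i\theta)\ud\theta=
\begin{cases}\chi_0(\omega)^{\frac12}N_\omega^{-1}&\text{if }\lambda=\omega,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}
\begin{proof}
The ratio $\bfc(wz)/\bfc(z)$ is the product, over $\alpha\in\Phi^{++}$ with $w\alpha$ negative, of
\[
\frac{\bfc_\alpha(-z)}{\bfc_\alpha(z)}
=\frac{(a_\alpha^{-1}-X)(b_\alpha^{-1}+X)}{(1-a_\alpha^{-1}X)(1+b_\alpha^{-1}X)},\qquad
X=e^{-\sprod z{\alpha^\vee}/2}.
\]
Odd powers of $X$ occur only when $2\alpha\in\Phi$. So on $u+i\fa$ the ratio is an absolutely convergent series with
constant term $q_w^{-1}$ in exponentials $e^{-\gamma}$, where $\gamma\in P$ is a non-negative combination of these
co-roots. The term of the integrand indexed by $w$ and $\gamma$ has integral zero unless $\gamma=w^{-1}\lambda-\omega$.
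In that case
\[
|\gamma|^2=\sprod{w\gamma}\lambda-\sprod\gamma\omega\leq0,
\]
so $\gamma=0$, $\lambda=\omega$ and $w\in W_{0\omega}$. Summing $q_w^{-1}$ over these $w$ and using \eqref{eq:N} gives
the result.
\end{proof}

\subsection{Spherical functions at the origin}\label{sec:origin}
Given $J\subseteq I_0$, let $\Psi$ be the set of roots in the span of $\{\alpha_j:j\in J\}$, and let
$\Psi^+=\Psi\cap\Phi^+$. The group $W_\Psi$ permutes $\Phi^+\setminus\Psi^+$. Let $\bfb_\Psi$, $\bfc_\Psi$ and
$\Delta_\Psi$ be the products over $\alpha\in\Psi^{++}$ of $\bfb_\alpha$, $\bfc_\alpha$ and
$e^{\alpha^\vee/2}-e^{-\alpha^\vee/2}$, respectively. Then $\bfc_\Psi=\bfd_\Psi/\Delta_\Psi$, where
\begin{equation}\label{eq:d}
\bfd_\Psi=\prod_{\alpha\in\Psi^{++}}e^{\alpha^\vee/2}\,\bfb_\alpha=\sum_\mu\gamma^\Psi_\mu e^\mu
\end{equation}
is a finite sum with exponents $\mu\in\fa_\Psi$. The function $\Delta_\Psi$ is anti-invariant, and
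$\Delta_\Psi/\bpi_\Psi$ equals $1$ at the origin. Hence \eqref{eq:limit} gives
\begin{equation}\label{eq:G}
G_\Psi(\omega):=\lim_{z\to0}\frac1{|W_\Psi|}\sum_{w\in W_\Psi}e^{\sprod{wz}\omega}\bfc_\Psi(wz)
=\frac1{k_\Psi}\sum_\mu\gamma^\Psi_\mu\,\bpi_\Psi(\omega+\mu).
\end{equation}
For $\Psi=\Phi$ we have
\begin{equation}\label{eq:P0}
P_\omega(0)=\frac{|W_0|}{W_0(q^{-1})}\,\chi_0(\omega)^{-\frac12}G_\Phi(\omega).
\end{equation}

\begin{lemma}\label{lem:G}
For all $\omega\in P^+$, $G_\Psi(\omega)\geq c\,\bpi_\Psi(\omega+\rho)$.
\end{lemma}
\begin{proof}
Suppose first that $\Psi=\Phi$. We have $\sum_\mu\gamma^\Phi_\mu=\bfb_\Phi(0)>0$, and
$\bpi_\Phi(\lambda+\mu)/\bpi_\Phi(\lambda)\to1$ as the distance from $\lambda$ to the walls tends to infinity. So for a
fixed large integer $k$, \eqref{eq:G} gives $G_\Phi(\omega+k\rho)\geq c\,\bpi_\Phi(\omega+\rho)$ for all
$\omega\in P^+$. By \eqref{eq:prod} and Lemma \ref{lem:pos},
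$P_\omega(0)P_{k\rho}(0)\geq N_{k\rho}^{-1}P_{\omega+k\rho}(0)$. In view of \eqref{eq:P0} this means that
$G_\Phi(\omega)\geq c\,G_\Phi(\omega+k\rho)$, and the claim follows.

For general $\Psi$ let $\nu=\sum_{j\notin J}\lambda_j$. As $k\to\infty$, the polynomial
$k^{-|\Phi^{++}\setminus\Psi^{++}|}\bpi_\Phi(\,\cdot+k\nu)$ tends to a positive multiple of $\bpi_\Psi$. Applying the
first case to $\omega+k\nu$ and passing to the limit, we get
\[
\sum_\mu\gamma^\Phi_\mu\,\bpi_\Psi(\omega+\mu)\geq c\,\bpi_\Psi(\omega+\rho).
\]
Now $\bfd_\Phi=\bfd_\Psi\bfd'$, where $\bfd'$ is a $W_\Psi$-invariant exponential polynomial with $\bfd'(0)>0$. By
\eqref{eq:mean}, applied to the coefficients of $\bfd'$, the left-hand side equals $\bfd'(0)k_\Psi G_\Psi(\omega)$.
\end{proof}

\section{Asymptotics}\label{sec:asymp}
We now write the heat kernel as an integral and reduce it to finitely many applications of Theorem \ref{thm:key}.

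\subsection{Random walks}
Consider an isotropic random walk of finite range on the good vertices. Its transition operator is a finite convex
combination $A=\sum_\nu p_\nu A_\nu$, and $p(n;x,y)$ is the kernel of $A^n$. We assume that the walk is irreducible and
aperiodic, and we fix a good vertex $O$. Put
\[
\varrho=\sum_\nu p_\nu P_\nu(0),\qquad\kappa=\varrho^{-1}\sum_\nu p_\nu P_\nu .
\]
The function $\kappa$ is $W_0$-invariant, and by Lemma \ref{lem:pos} it equals $\sum_{v\in\calV}c_ve^v$ with
$\calV\subset P$ and $c_v>0$. For $y\in V_\omega(O)$, the coefficient of $P_\omega$ in $(\varrho\kappa)^n$ is
$N_\omega\,p(n;O,y)$. Hence Lemma \ref{lem:inv} gives
\begin{equation}\label{eq:inv}
(2\pi)^r\chi_0(\omega)^{\frac12}\varrho^{-n}p(n;O,y)
=\int_{U_0}\frac{\kappa^ne^{-\omega}}{\bfc}(u+i\theta)\ud\theta,\qquad u\in\mathfrak b .
\end{equation}

Some power $A^m$ contains each of $A_0,A_{\lambda_1},\dots,A_{\lambda_r}$ with a positive coefficient. By Lemma
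\ref{lem:pos}, each of $0,\lambda_1,\dots,\lambda_r$ is then a sum of $m$ elements of $\calV$, so $\calV-\calV$
generates $P$. In particular $\calM\neq\emptyset$, and Section \ref{sec:prelim} applies. Moreover, for $x\in\fa$,
\[
1-\frac{|\kappa(x+i\theta)|^2}{\kappa(x)^2}=\sum_{v,v'}m_v(x)m_{v'}(x)\big(1-\cos\sprod\theta{v-v'}\big)
\geq\frac{\sigma(x)}{|\calV|}\min_{v'}\sum_v\big(1-\cos\sprod\theta{v-v'}\big),
\]
and the minimum is positive on $U_0\setminus\{0\}$. We take $\epsilon$ so small that $U_0$ contains the ball
$|\theta|\leq\epsilon$. Then
\begin{equation}\label{eq:gap}
|\kappa(x+i\theta)|\leq\kappa(x)e^{-c\sigma(x)},\qquad x\in\fa,\quad\theta\in U_0,\quad|\theta|\geq\epsilon .
\end{equation}

\subsection{Heat kernels}
Let $J\subseteq I_0$ and $\Psi$ be as in Section \ref{sec:origin}. Following \cite{Tr}, we set
\[
\calP_\Psi(\omega)=\frac{\chi_0(\omega)^{-\frac12}}{\bfb_\Psi(0)^2}\,G_\Psi(\omega),\qquad
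\calQ_\Psi(t)=\frac1{(2\pi)^r}\int_\fa e^{-\frac12B_t(u,u)}\bpi_\Psi(u)^2\ud u
\prod_{\alpha\in\Phi^{++}\setminus\Psi^{++}}\frac1{\bfc_\alpha(t)} .
\]

\begin{theorem}\label{thm:main}
Let $J\subseteq I_0$ and $\xi>0$. Let $\omega_n\in P^+$ be such that $\delta_n=\omega_n/n$ lies in $\calM$, and put
$d_n=\dist(\delta_n,\partial\calM)$. Assume that
\begin{subequations}
\begin{align}
n^{-1}d_n^{-\eta}\log n&\longrightarrow0,\label{eq:ha}\\
\sprod{\delta_n}\alpha\,d_n^{-\eta}&\longrightarrow0\qquad\text{for }\alpha\in\Psi^+,\label{eq:hb}\\
\sprod{\delta_n}\alpha&\geq\xi\qquad\text{for }\alpha\in\Phi^+\setminus\Psi^+.\label{eq:hc}
\end{align}
\end{subequations}
Let $t_n$ be the orthogonal projection of $s_n=\nabla\phi(\delta_n)$ onto $\fa_\Psi^\perp$. Then for
$y_n\in V_{\omega_n}(O)$,
\[
p(n;O,y_n)=n^{-\frac r2-|\Psi^{++}|}\varrho^ne^{-n\phi(\delta_n)}\calP_\Psi(\omega_n)\calQ_\Psi(t_n)\,(1+E_n),
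\]
where, for all large $n$,
\[
|E_n|\leq C\Big(n^{-1}+\sum_{\alpha\in\Psi^+}\sprod{\delta_n}\alpha\Big)d_n^{-\eta}.
\]
\end{theorem}
\begin{proof}
We take $n$ large and omit it from subscripts. Put
$\calE=\big(n^{-1}+\sum_{\alpha\in\Psi^+}\sprod\delta\alpha\big)d^{-\eta}$, which tends to zero. A quantity is called
\emph{negligible} if it is $\calO\big(n^Ce^{-cnd^\eta}e^{-n\phi(\delta)}\big)$. Throughout, $\mu$ runs over the
finitely many exponents in \eqref{eq:d}, so that $\sprod t\mu=0$.

\smallskip
\noindent\emph{Step 1: the saddle points.}
By \eqref{eq:mvt}, applied to $\Phi$, and \eqref{eq:hess}, we have $\sprod s\alpha\geq c\sprod\delta\alpha\geq0$ for
$\alpha\in\Phi^+$. The point $t$ is the average of the $W_\Psi$-orbit of $s$, so \eqref{eq:hc} gives
\begin{equation}\label{eq:t}
\sprod t\alpha\geq c\xi,\qquad\alpha\in\Phi^+\setminus\Psi^+ .
\end{equation}
Since $\eta\geq1$, the points $\delta+\mu/n$ and $r_\alpha\delta$, $\alpha\in\Psi$, are within $o(d)$ of $\delta$, and
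\eqref{eq:lip} applies to them. As $s(r_\alpha\delta)=r_\alpha s$, we get $\sprod s\alpha=\calO(\calE)$ for
$\alpha\in\Psi$, that is, $s=t+\calO(\calE)$. Consequently $s(\delta')=t+\calO(\calE)$ for all
$\delta'\in[\delta,\delta+\mu/n]$. In particular, since $\nabla\phi(\delta')=s(\delta')$ and $\sprod t\mu=0$,
\begin{equation}\label{eq:xmu}
x_\mu:=s(\delta+\mu/n)=t+\calO(\calE),\qquad n\phi(\delta+\mu/n)=n\phi(\delta)+\calO(\calE).
\end{equation}
By \eqref{eq:stable} and Lemma \ref{lem:eta}, $\sigma\geq cd^\eta$ on the ball of radius $\epsilon$ about $t$.

\smallskip
\noindent\emph{Step 2: localization.}
There is $x=s+\calO(n^{-1})$ in $\fa$ such that, up to a negligible term,
\begin{equation}\label{eq:local}
(2\pi)^r\chi_0(\omega)^{\frac12}\varrho^{-n}p(n;O,y)
=\int_{|\theta|\leq\epsilon}\frac{\kappa^ne^{-\omega}}{\bfc}(x+i\theta)\ud\theta .
\end{equation}
In the standard case this follows from \eqref{eq:inv} and \eqref{eq:gap}, with $x=u=s$. For the exceptional case see
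Appendix \ref{app}. Since $\log\kappa$ is Lipschitz on $\fa$, any such $x$ satisfies
\begin{equation}\label{eq:size}
\kappa(x)^ne^{-\sprod x\omega}\leq Ce^{-n\phi(\delta)}.
\end{equation}

\smallskip
\noindent\emph{Step 3: an anti-invariant amplitude.}
Because $\bfd_\Psi(z)\bfd_\Psi(-z)=\bfb_\Psi(z)\bfb_\Psi(-z)$, we have
\[
\frac1{\bfc}=\bpi_\Psi f\sum_\mu\gamma^\Psi_\mu e^{-\mu},\qquad\text{where}\qquad
f(z)=\frac{\Delta_\Psi(z)}{\bpi_\Psi(z)}\cdot\frac1{\bfb_\Psi(z)\bfb_\Psi(-z)}\cdot
\prod_{\alpha\in\Phi^{++}\setminus\Psi^{++}}\frac1{\bfc_\alpha(z)} .
\]
Each of the three factors of $f$ is $W_\Psi$-invariant. The polynomials $(1-a_\alpha^{-1}X)(1+b_\alpha^{-1}X)$ have no
zeros near $[0,1]$. So, for $\epsilon$ small enough in terms of the building, $f$ is holomorphic and bounded on
$|z-t|<4\epsilon$, uniformly in $t\in\fa_\Psi^\perp\cap\cl\fa_+$. By \eqref{eq:t} and \eqref{eq:hess},
\begin{equation}\label{eq:ft}
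f(t)\geq c,\qquad f(t)I_\Psi(t)=(2\pi)^r\,\bfb_\Psi(0)^{-2}\calQ_\Psi(t)\geq c .
\end{equation}
The integral in \eqref{eq:local} equals $\sum_\mu\gamma^\Psi_\mu H_\mu(x)$, where
\[
H_\mu(u)=\int_{|\theta|\leq\epsilon}\big(\kappa^ne^{-\omega-\mu}\,\bpi_\Psi f\big)(u+i\theta)\ud\theta .
\]

We move each term to its own saddle point $x_\mu$. The integrand is holomorphic, so its gradient in $u$ is $-i$ times
its gradient in $\theta$. By the divergence theorem, $\nabla H_\mu(u)$ is an integral over the sphere
$|\theta|=\epsilon$, and \eqref{eq:gap} gives
\[
|\nabla H_\mu(u)|\leq Ce^{-cnd^\eta}\kappa(u)^ne^{-\sprod u{\omega+\mu}},\qquad u\in[x,x_\mu].
\]
The convex function $\kappa^ne^{-\omega-\mu}$ is minimal at $x_\mu$, so on this segment it is at most its value at $x$.
That value is $\calO(e^{-n\phi(\delta)})$, by \eqref{eq:size} and because $\sprod x\mu=\sprod{x-t}\mu$ is bounded.
Hence $H_\mu(x)-H_\mu(x_\mu)$ is negligible.

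\smallskip
\noindent\emph{Step 4: summation.}
Since $\nabla\log\kappa(x_\mu)=(\omega+\mu)/n$, we have $H_\mu(x_\mu)=e^{-n\phi(\delta+\mu/n)}F_n(x_\mu)$. Theorem
\ref{thm:key}, applied to a constant multiple of $f$, together with \eqref{eq:xmu} and \eqref{eq:ft}, gives
\[
H_\mu(x_\mu)=n^{-\frac r2-|\Psi^{++}|}e^{-n\phi(\delta)}f(t)I_\Psi(t)\,
\frac{\bpi_\Psi(\omega+\mu)}{k_\Psi}\big(1+\calO(\calE)\big).
\]
By Lemma \ref{lem:G}, $|\bpi_\Psi(\omega+\mu)|\leq C\bpi_\Psi(\omega+\rho)\leq CG_\Psi(\omega)$. Therefore, by
\eqref{eq:G},
\[
\sum_\mu\gamma^\Psi_\mu H_\mu(x_\mu)
=n^{-\frac r2-|\Psi^{++}|}e^{-n\phi(\delta)}f(t)I_\Psi(t)\,G_\Psi(\omega)\big(1+\calO(\calE)\big).
\]
Here $f(t)I_\Psi(t)G_\Psi(\omega)\geq c$. So by \eqref{eq:ha} a negligible quantity is $\calO(n^{-1})$ times the main
term, and can be absorbed in the error. Inserting the last formula and \eqref{eq:ft} into \eqref{eq:local} proves the
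theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By $W_0$-invariance, $0=\sum_vc_vv$, so $0\in\calM$ and $d_n$ is bounded below for large $n$. Apply Theorem
\ref{thm:main} with $J=I_0$. Then $t_n=0$, and \eqref{eq:P0} gives the result with
\[
C_0=\frac{W_0(q^{-1})}{|W_0|\,\bfb_\Phi(0)^2}\,\calQ_\Phi(0).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:compare}
Theorem \ref{thm:main} contains the main theorem of \cite[Section 4.2]{Tr}, with the same $\eta$. There it is assumed
that $p(n;O,y_n)>0$, that $n^{-1}d_n^{-2\eta}\to0$, that $\sprod{\delta_n}\alpha d_n^{-2\eta}\to0$ for
$\alpha\in\Psi^+$, and that \eqref{eq:hc} holds. The error term there has $d_n^{-2\eta}$ in place of $d_n^{-\eta}$. By
Lemma \ref{lem:pos}, the first assumption implies that $e^{\omega_n}$ occurs in $\kappa^n$, so $\delta_n\in\calM$ as
soon as $d_n>0$. The second gives $nd_n^\eta\geq\sqrt n$ for large $n$, and hence \eqref{eq:ha}. Finally,
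$d_n^{-\eta}\leq Cd_n^{-2\eta}$ because $\calM$ is bounded. The factor $|W_0|^{-1}$ in $C_0$ comes from the definition
of $\calP_\Phi$; it is missing from the value of $C_0$ printed in \cite[Section 4.2]{Tr}.
\end{remark}

\appendix
\section{The exceptional case}\label{app}
Only \eqref{eq:local} remains to be proved. Let $\Phi=\mathrm{BC}_r$ and $q_r<q_0$. In the standard coordinates
$P=\ZZ^r$, $\cl\fa_+=\{x_1\geq\dots\geq x_r\geq0\}$, and
\[
\bfc(z)=\prod_{j}\frac{(1-a^{-1}e^{-z_j})(1+b^{-1}e^{-z_j})}{1-e^{-2z_j}}
\prod_{j<k}\frac{(1-q_1^{-1}e^{-z_j-z_k})(1-q_1^{-1}e^{-z_j+z_k})}{(1-e^{-z_j-z_k})(1-e^{-z_j+z_k})},
\]
where $a=\sqrt{q_rq_0}$ and $b=\sqrt{q_r/q_0}<1$. Thus $1/\bfc$ has poles at $z_j=\ell+i\pi$, where $\ell=-\log b>0$.
We first show that $\kappa$ is small there.

\begin{lemma}\label{lem:pole}
Let $x\in\fa$. If $z_j=\ell+i\pi$ and $\Re z_k=x_k$ for all $k\neq j$, then
\[
|\kappa(z)|\leq\big(1-(1-b)\sigma(x)\big)\kappa(x).
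\]
\end{lemma}
\begin{proof}
By symmetry we may take $j=r$. For integers $k\geq0$ put
\begin{align*}
g_k(z_r)&=\bfc_{e_r}(z)e^{kz_r}+\bfc_{e_r}(-z)e^{-kz_r}\\
&=2\cosh kz_r+(b^{-1}-a^{-1})\frac{\sinh kz_r}{\sinh z_r}+(1-q_r^{-1})\frac{\sinh(k-1)z_r}{\sinh z_r}.
\end{align*}
Then $g_0=1+q_r^{-1}\leq2$. For $k\geq1$, $g_k$ is an even exponential polynomial of degree $k$ with non-negative
coefficients, and $g_k(x_r)\geq2$. Since $\bfc_{e_r}$ vanishes at $z_r=\ell+i\pi$, we have
\begin{equation}\label{eq:gk}
|g_k(\ell+i\pi)|=g_0b^k\leq b\,g_k(x_r),\qquad k\geq1 .
\end{equation}

As $\kappa$ is even in $z_r$, we can write $\kappa=\sum_{\mu,k}\kappa_{\mu,k}\,e^\mu g_k$ with
$\mu\in\ZZ^{r-1}\times\{0\}$. We claim that $\kappa_{\mu,k}\geq0$. The function $\bfc/\bfc_{e_r}$ is even in $z_r$.
Pairing $w$ with $r_{e_r}w$ in the definition of $S$, we therefore get $S(e^\lambda g_k)=g_0S(e^{\lambda+ke_r})$ for
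$\lambda\in\ZZ^{r-1}\times\{0\}$. Hence
\[
\kappa\,S(e^\lambda)=g_0\sum_{\mu,k}\kappa_{\mu,k}\,S(e^{\lambda+\mu+ke_r}).
\]
If $\lambda$ is a large multiple of $\lambda_1+\dots+\lambda_{r-1}$, then all these exponents are dominant, and the
claim follows from \eqref{eq:prod}.

Let $\kappa_+$ be the part of $\kappa$ with $k\geq1$. By \eqref{eq:gk}, $|\kappa(z)|\leq\kappa(x)-(1-b)\kappa_+(x)$.
The function $\kappa_+$ has non-negative coefficients and contains every term $c_ve^v$ with $v_r\neq0$. There is at
least one such term, so $\kappa_+(x)\geq\sigma(x)\kappa(x)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:local}]
Among the $r+1$ points $s+\frac kn(1,\dots,1)$, $0\leq k\leq r$, there is a point $x$ with $|x_j-\ell|\geq\frac1{2n}$
for all $j$, because each $j$ excludes at most one $k$. It lies in $\cl\fa_+$, and
\begin{equation}\label{eq:away}
|1+b^{-1}e^{-z_j}|\geq c/n\qquad\text{if }\Re z_j=x_j .
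\end{equation}
Put $u_j=\max\{x_j,\ell+\frac1n\}$. Then $u\in\mathfrak b$, so \eqref{eq:inv} holds, and by periodicity each $\theta_j$
may be integrated over an interval of length $2\pi$. We move the contour from $u$ to $x$ inside the region
$x_j\leq\Re z_j\leq u_j$, $1\leq j\leq r$.

In this region $\Re(z_j\pm z_k)\geq-\ell-\frac1n$ for $j<k$. If $r\geq2$, the residues of type $\{0,1\}$ in the building
are thick generalized quadrangles with parameters $q_0$ and $q_1$. Higman's inequality \cite[1.2.3]{PTh} states that
$q_0\leq q_1^2$ for such a quadrangle, and so $\ell<\log q_1$. Thus for large $n$ the function
\[
h(z)=\bfc(z)^{-1}\prod_j\big(1+b^{-1}e^{-z_j}\big)
\]
is holomorphic and uniformly bounded in the region. It vanishes whenever $z_j=z_k$ with $j\neq k$.

Move the variables one at a time. If $x_j<\ell$, then $z_j$ crosses a simple pole at $\ell+i\pi$, where the residue is
the value of
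\[
\kappa(z)^ne^{-\sprod z\omega}h(z)\prod_{k\neq j}\big(1+b^{-1}e^{-z_k}\big)^{-1}.
\]
The zeros of $h$ cancel its poles in the other variables, so these can be moved to $\Re z_k=x_k$ with no further
residues. There $|e^{-\sprod z\omega}|\leq e^{-\sprod x\omega}$, because $\ell>x_j$ and $\sprod\omega{e_j}\geq0$. By
Lemma \ref{lem:pole}, \eqref{eq:size} and \eqref{eq:away}, the integral of each residue is negligible. What is left is
the integral over $\Re z=x$, where $1/\bfc=\calO(n^r)$ by \eqref{eq:away}. By \eqref{eq:gap} and \eqref{eq:size}, the
part of it with $\theta\in U_0$, $|\theta|\geq\epsilon$, is negligible too. This proves \eqref{eq:local}.
\end{proof}

\end{document}
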